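\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\df}{\operatorname{def}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\d{\delta}
\def\e{\epsilon}
\def\t{\tau}
\def\th{\theta}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\co{\mathcal O}
\def\tW{\tilde W}
\def\tS{\tilde S}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Elements with arbitrary finite part]{Elements with arbitrary finite part in an affine Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\co$ be any conjugacy class, twisted or not, of an affine Weyl group, and let $C$ be its image in the finite Weyl group. We characterize the minimal length elements of $\co$ by one explicit equation for each orbit of roots. We show that they are exactly the cyclic shifts of the elements obtained by restricting a minimal length element of $C$. We also prove that $\ell(\co)\le\<\bar\nu,2\rho\>+\ell(C)-\df(\co)$, determine all cases of equality, and sharpen the bound in the other cases. When $C$ is the Coxeter class, this gives the ``Coxeter=Coxeter'' theorem of He and Yang without case analysis. The orbit criterion extends to all Coxeter groups.
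\end{abstract}

\maketitle

\section*{Introduction}

The study of minimal length elements in conjugacy classes goes back to Geck and Pfeiffer \cite{GP1} for finite Weyl groups. It was extended to affine Weyl groups by He and Nie \cite{HN2}, and to all Coxeter groups by Marquis \cite{Ma1}, \cite{Ma2}. These works explain how to reach a minimal length element and how two such elements are related.

He and Yang \cite{HY} described these elements in terms of the finite part in one case. If the finite part is a Coxeter element, then they are the Coxeter elements of a single maximal proper parabolic subgroup. Schremmer, Shimada and Yu \cite[\S5.4]{SSY} later treated finite parts conjugate to partial Coxeter elements. The minimal length elements are then cyclic shifts of products of a twisted Coxeter element and a straight element; see also \cite[\S5]{NSY}.

In this paper we remove the hypothesis on the finite part. Theorem \ref{A} decides, one orbit of roots at a time, whether an element has minimal length. Theorem \ref{B} is a ``minimal=minimal'' theorem: it produces all minimal length elements of a class from one minimal length element of its finite part. Theorem \ref{C} compares the two minimal lengths. It shows that Coxeter elements give the only nontrivial case of equality in a general inequality.

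The main tool is a discrete form of the Sturm--Hurwitz theorem on sign changes of trigonometric polynomials. In Section 6 we show that cyclic shifts cannot be omitted from Theorem \ref{B}, and we extend the orbit criterion to arbitrary Coxeter groups.

\section{The main theorems}

\subsection{} Let $\Phi$ be an irreducible reduced root system, with Weyl group $W_0$, simple reflections indexed by $S_0$, coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. Let $\d$ be a diagram automorphism. As in \cite{HY}, set
$$W_0'=W_0\rtimes\<\d\>,\qquad W_a=Q^\vee\rtimes W_0,\qquad \tW'=P^\vee\rtimes W_0'.$$
The projection $\eta:\tW'\to W_0'$ sends $t^\chi v$ to its \emph{finite part} $v$. We fix $n=|W_0'|$ and a $W_0'$-invariant inner product on $V=P^\vee\otimes\RR$.

The group $\tW'$ acts on $V$ and permutes the hyperplanes $\<\cdot,\a\>=k$, for $\a\in\Phi$ and $k\in\ZZ$. Let $\Delta$ be the base alcove, with walls indexed by $\tS$. The length $\ell(w)$ is the number of hyperplanes separating $\Delta$ and $w\Delta$. We have $\tW'=W_a\rtimes\Omega'$, where $\Omega'$ is the group of length zero elements. If $\t\in\Omega'$ and $J\subset\tS$ is $\t$-stable, a \emph{Coxeter element} of $W_J\t$ is an element $s_{i_1}\cdots s_{i_k}\t$ with exactly one index from each $\t$-orbit in $J$.

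For an alcove $A=g\Delta$ with $g\in W_a$, put $w_A=g^{-1}wg$. Then $\ell(w_A)$ is the number of hyperplanes separating $A$ and $wA$. We define $v_D$ in the same way for $v\in W_0'$ and a Weyl chamber $D$. We write $w\to w'$ if $w'$ is obtained from $w$ by successive conjugations by simple reflections, none of which increases the length. If moreover $\ell(w)=\ell(w')$, we write $w\approx w'$ and call $w'$ a \emph{cyclic shift} of $w$.

\subsection{} Let $\co\subset W_a\t$ be a $W_a$-conjugacy class of $\tW'$, where $\t\in\Omega'$. Its finite part $C=\eta(\co)$ is a $W_0$-conjugacy class. After replacing $\d$ by a power, we assume that $C\subset W_0\d$. We write $\co_{\min}$ and $C_{\min}$ for the sets of minimal length elements, and $\ell(\co)$ and $\ell(C)$ for their lengths.

Fix $w=t^\chi v\in\co$. The Newton point $\nu$ of $w$ is the projection of $\chi$ to the fixed space $V^v$, so that $w^n=t^{n\nu}$. Let $\bar\nu$ be its dominant conjugate. Then $\<\bar\nu,2\rho\>=\sum_{\a>0}|\<\nu,\a\>|$. The set
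$$V_w=\{x\in V;\ w(x)=x+\nu\}$$
is a $w$-stable affine subspace parallel to $V^v$. Put
$$\Phi_w=\{\a\in\Phi;\ \<\cdot,\a\>\text{ takes a constant integer value on }V_w\}.$$
In particular, $\Phi_v$ is the set of roots vanishing on $V^v$, and $\Phi_w\subset\Phi_v$. A point $x\in V_w$ is \emph{regular} if $\<x,\a\>\notin\ZZ$ for all $\a\notin\Phi_w$. We call $C$ \emph{elliptic} if $V^v=0$.

\subsection{} For $0\le\th\le\pi$, let $V^\th=\ker(v+v^{-1}-2\cos\th)$. Then $V$ is the orthogonal sum of the $V^\th$. We call $\th$ an \emph{angle} of $v$ if $V^\th\ne0$. For a root $\a$, set
$$\th(\a)=\min\{\th;\ \a\text{ does not vanish on }V^\th\}.$$
Thus $\th(\a)>0$ if and only if $\a\in\Phi_v$.

Let $\e(\a)$ be $0$ for $\a>0$ and $1$ for $\a<0$. The terms of the Iwahori--Matsumoto length formula are the absolute values of the integers
$$\ell(w,\a)=\<\chi,\a\>+\e(\a)-\e(v^{-1}\a).$$
Put $m(\a)=\th(\a)/\pi$ for $\a\in\Phi_w$, and $m(\a)=|\<\nu,\a\>|$ for $\a\notin\Phi_w$.

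\begin{thm}\label{A}
For every $w\in\co$ and every $\a\in\Phi$,
$$\frac1n\sum_{i=0}^{n-1}|\ell(w,v^i\a)|\ge m(\a).$$
We have $w\in\co_{\min}$ if and only if equality holds for all $\a$. In particular,
$$\ell(\co)=\<\bar\nu,2\rho\>+\frac1{2\pi}\sum_{\a\in\Phi_w}\th(\a),\qquad \ell(C)=\frac1{2\pi}\sum_{\a\in\Phi_v}\th(\a).$$
\end{thm}

\begin{rmk*}
The formula for $\ell(C)$ is known; see \cite{HN1}, \cite[Theorem 2.3]{Yun} and \cite{Mal}. Together with \cite[Propositions 2.5 and 2.8]{HN2}, it gives the formula for $\ell(\co)$. The new assertion is the criterion. For straight classes, compare \cite{Nie}. Inversions were counted orbit by orbit for some classical types in \cite{HR}.
\end{rmk*}

\subsection{} Let $x\in V_w$ be regular and let $D$ be a Weyl chamber. We denote by $A(x,D)$ the alcove that contains $x+u$ for all small $u\in D$. We call $w_{A(x,D)}$ the \emph{restriction} of $v_D$ at $x$. If $C$ is elliptic, a reduced word for it is found as follows: take a minimal gallery from $D$ to $vD$ and keep only the crossings of the hyperplanes of $\Phi_w$.

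\begin{thm}\label{B}
(1) Fix a Weyl chamber $D$ with $v_D\in C_{\min}$. Then $\co_{\min}$ is exactly the set of cyclic shifts of the restrictions of $v_D$ at the regular points of $V_w$.

(2) Suppose that $C$ is elliptic. There is a unique maximal proper $\t$-stable subset $J\subset\tS$ with $\co_{\min}\subset W_J\t$, and $\co\cap W_J\t$ is a single $W_J$-conjugacy class.
\end{thm}

Part (2) can also be extracted from \cite{HN2}. We include a direct proof.

\subsection{} A \emph{subsystem} is a subset $\Psi\subset\Phi$ that is stable under its own reflections. Let $W_\Psi$ be its Weyl group and $V_\Psi$ the span of its coroots. Suppose that $\Psi$ is $v$-stable, as $\Phi_v$ and $\Phi_w$ are. For a chamber $E$ of $\Psi$, a unique element $y_E\in W_\Psi v$ stabilizes $E$. Let $r(\Psi)$ be the number of $y_E$-orbits on the simple roots of $E$; it does not depend on $E$. We say that $v$ is \emph{Coxeter on} $\Psi$ if it is a Coxeter element of $W_\Psi y_E$ for some $E$.

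A \emph{factor} of $\Psi$ is the union of a $v$-orbit of irreducible components. If $\Psi$ consists of one factor, we put $h(\Psi)=|\Psi|/r(\Psi)$. This is its twisted Coxeter number.

Let $\Psi_1,\dots,\Psi_k$ be the factors of $\Phi_v$, and set
$$d_j=r(\Psi_j)-r(\Psi_j\cap\Phi_w),\qquad c_j=\frac{h(\Psi_j)}{2\pi}\min_{\a\in\Psi_j}\th(\a).$$
The \emph{defect} of $\co$ is $\df(\co)=\sum_j d_j=r(\Phi_v)-r(\Phi_w)$.

\begin{thm}\label{C}
We have $d_j\ge0$ and $c_j\ge1$. Moreover, $c_j=1$ if and only if $v$ is Coxeter on $\Psi_j$. For every class $\co$,
$$r(\Phi_v)-\df(\co)\ \le\ \ell(\co)-\<\bar\nu,2\rho\>\ \le\ \ell(C)-\sum_jc_jd_j\ \le\ \ell(C)-\df(\co).$$
The equality $\ell(\co)=\<\bar\nu,2\rho\>+\ell(C)-\df(\co)$ holds if and only if, for every $j$, either $\Psi_j\subset\Phi_w$ or $v$ is Coxeter on $\Psi_j$.
\end{thm}

\begin{rmk*}
The lower bound is essentially in \cite[Proposition 2.8]{HN2}; compare \cite[\S5]{NSY}. The two outer terms agree exactly when $v$ is Coxeter on $\Phi_v$, which is the case considered in \cite{SSY}.

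Counting fixed vectors gives $\df(\co)=\dim V^\d-\dim V^{y_E}$ for a chamber $E$ of $\Phi_w$. Here $y_E$ is the finite part of a straight element with the same Newton point and $W_a$-coset as $w$. So $\df(\co)$ is the usual defect, as in \cite[\S3.2]{Sch}. We do not use this fact. For elliptic $C$, the defect is the number of $\d$-orbits on $S_0$ minus the number of $\t$-orbits on $J$, so it depends only on $\t$.
\end{rmk*}

\subsection{} The theorem of He and Yang is the first statement below. The second replaces their list of the subsets $J$ by one rule, which corresponds to the very special parahoric subgroups in \cite{SSY}. For a proper $\t$-stable $K\subset\tS$, let $\Phi(K)\subset\Phi$ be the root system of $\eta(W_K)$, and let $|K/\t|$ be the number of $\t$-orbits on $K$. Put $h=h(\Phi)$.

\begin{cor}\label{D}
(1) If $C$ contains a Coxeter element of $W_0\d$, then $\co_{\min}$ is the set of Coxeter elements of $W_J\t$.

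(2) Every maximal proper $\t$-stable $K\subset\tS$ satisfies $|\Phi(K)|\le h\,|K/\t|$. Equality holds if and only if $K$ occurs as $J$ in (1).
\end{cor}

\section{Orbits of roots}

\subsection{} Suppose that $\<v^iu,\a\>\neq0$ for all $i$. Let $Z(\a,u)$ be the number of $i\in\ZZ/n\ZZ$ such that $\<v^iu,\a\>$ and $\<v^{i+1}u,\a\>$ have opposite signs. Both $Z(\a,u)$ and $\th(\a)$ make sense for any orthogonal map $v$ with $v^n=1$ and any nonzero linear form $\a$. The following key lemma is proved in Section 3.

\begin{lem}\label{key}
Let $v$ be an orthogonal map of a Euclidean space with $v^n=1$. Let $\Sigma$ be a finite $v$-stable set of nonzero linear forms. If no element of $\Sigma$ vanishes at $u$, then $Z(\a,u)\ge n\th(\a)/\pi$ for all $\a\in\Sigma$. For some such $u$, equality holds for all $\a\in\Sigma$ at once.
\end{lem}

\subsection{} Let $\Psi$ be a $v$-stable subsystem and $E$ a chamber of $\Psi$. Let $\ell_\Psi(v,E)$ be the number of hyperplanes of $\Psi$ that separate $E$ and $vE$. Equally many separate $v^iE$ and $v^{i+1}E$. Hence, for $u\in E$,
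\begin{equation}\label{avg}
\ell_\Psi(v,E)=\frac1{2n}\sum_{\a\in\Psi}Z(\a,u).
\end{equation}
We call $E$ \emph{minimal} if it minimizes $\ell_\Psi(v,\cdot)$.

\begin{prop}\label{fin}
The minimum of $\ell_\Psi(v,\cdot)$ is $\frac1{2\pi}\sum_{\a\in\Psi}\th(\a)$. A chamber $E$ is minimal if and only if $Z(\a,u)=n\th(\a)/\pi$ for all $\a\in\Psi$ and $u\in E$. If $\Psi'\subset\Psi$ is a $v$-stable subsystem, then every minimal chamber of $\Psi$ lies in a minimal chamber of $\Psi'$.
\end{prop}

\begin{proof}
The first two statements follow from \eqref{avg} and Lemma \ref{key}. The condition in the second statement passes to $\Psi'$, which gives the third.
\end{proof}

\subsection{}\label{N} For an alcove $A$, a point $p\in A$ and a root $\a$, set
$$N(\a,A)=\sum_{i=0}^{n-1}\bigl|\lfloor\<w^{i+1}p,\a\>\rfloor-\lfloor\<w^ip,\a\>\rfloor\bigr|.$$
Averaging as above gives $\ell(w_A)=\frac1{2n}\sum_{\a\in\Phi}N(\a,A)$.

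For $p\in\Delta$ we have $\lfloor\<p,\a\>\rfloor=-\e(\a)$, so $\ell(w,\a)=\lfloor\<wp,\a\>\rfloor-\lfloor\<p,\a\>\rfloor$. The functions $\<w^i(\cdot),\a\>$ and $\<\cdot,v^{-i}\a\>$ differ by an integer constant. Therefore
$$N(\a,\Delta)=\sum_{i=0}^{n-1}|\ell(w,v^i\a)|.$$

\begin{prop}\label{aff}
(1) $N(\a,A)\ge n\,m(\a)$ for all $\a$ and $A$.

(2) If $x\in V_w$ is regular and $v_D\in C_{\min}$, then equality holds for $A=A(x,D)$ and all $\a$.
\end{prop}

\begin{proof}
For $x\in V_w$ and $u\in V$ we have
\begin{equation}\label{orb}
w^i(x+u)=x+i\nu+v^iu.
\end{equation}

(1) Without the absolute values, the terms of $N(\a,A)$ add up to $n\<\nu,\a\>$. This settles the case $\a\notin\Phi_w$. Let $\a\in\Phi_w$ take the value $k$ on $V_w$, and write $p=x+u$. Then $\<w^ip,\a\>=k+\<v^iu,\a\>$. Each sign change of $\<v^iu,\a\>$ contributes at least $1$ to $N(\a,A)$. So $N(\a,A)\ge Z(\a,u)\ge n\th(\a)/\pi$.

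(2) Take $p=x+u$ with $u\in D$ small. Let $\a\notin\Phi_w$. The points $w^ix=x+i\nu$ are regular, so $\lfloor\<w^ip,\a\>\rfloor=\lfloor\<x+i\nu,\a\>\rfloor$ for $0\le i\le n$. This is monotone in $i$, and thus $N(\a,A)=n|\<\nu,\a\>|$.

Let $\a\in\Phi_w$. Then $\lfloor\<w^ip,\a\>\rfloor$ is $k$ or $k-1$, according to the sign of $\<v^iu,\a\>$. So $N(\a,A)=Z(\a,u)$. As $D$ is a minimal chamber of $\Phi$, this equals $n\th(\a)/\pi$ by Proposition \ref{fin}.
\end{proof}

\section{The key lemma}

We prove Lemma \ref{key}. The lower bound uses the classical fact that averaging does not create sign changes. The vector for which equality holds comes from the chambers in good position of \cite[\S5]{HN1}. We write $u=\sum_\phi u_\phi$ with $u_\phi\in V^\phi$.

\subsection{}\label{sin} We first treat a single angle.

(a) If $q\in V^\th$ and $\<v^iq,\a\>\ne0$ for all $i$, then $Z(\a,q)=n\th/\pi$.

For $\th=0$ the sequence $\<v^iq,\a\>$ is constant, and for $\th=\pi$ it alternates. Otherwise it has the form $R\cos(i\th+\psi)$, and $n\th\in2\pi\ZZ$. The cosine has $n\th/\pi$ zeros between $\psi$ and $\psi+n\th$, and each step of length $\th$ passes at most one of them. This proves (a).

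\subsection{} Now fix $\a$ and put $\th=\th(\a)$. If $\th=\pi$, then $v\a=-\a$ and $Z(\a,u)=n$. Assume that $\th<\pi$.

The map $1+v$ is invertible on $V^\th$. So $\<v^i(1+v)^ku,\a\>$ and $\<v^iu_\th,\a\>$ are nonzero linear forms in $u$, for all $i$ and all $k\ge0$. After a small perturbation of $u$, which does not change $Z(\a,u)$, we may assume that none of these countably many numbers is zero.

(b) $Z(\a,(1+v)^{k+1}u)\le Z(\a,(1+v)^ku)$.

Put $f_i=\<v^i(1+v)^ku,\a\>$, and insert $f_i+f_{i+1}$ between $f_i$ and $f_{i+1}$ for every $i$. This does not change the number of sign changes of the cyclic sequence. Deleting the $f_i$ afterwards cannot increase that number. This proves (b).

Since $(1+v)^2=v(2+v+v^{-1})$, it follows that $Z(\a,(2+v+v^{-1})^ku)\le Z(\a,u)$ for all $k$. On the other hand,
$$\<v^i(2+v+v^{-1})^ku,\a\>=\sum_{\phi\ge\th}(2+2\cos\phi)^k\<v^iu_\phi,\a\>.$$
For large $k$, this has the sign of $\<v^iu_\th,\a\>$ for every $i$. By (a), $Z(\a,u)\ge n\th/\pi$.

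\subsection{} Let $\phi_0<\phi_1<\cdots$ be the angles of $v$. Choose $q_j\in V^{\phi_j}$ such that an element of $\Sigma$ vanishes at $q_j$ only if it vanishes on $V^{\phi_j}$. Put $u=\sum_jt^jq_j$ with $t>0$ small. If $\th(\a)=\phi_j$, then $\<v^iq_j,\a\>\neq0$ for all $i$, because $\Sigma$ is $v$-stable. Moreover, $\<v^iu,\a\>$ has the same sign as $\<v^iq_j,\a\>$. By (a), $Z(\a,u)=n\th(\a)/\pi$. The lemma is proved.

\section{Coxeter numbers of subsystems}

In this section $v$ is any element of $W_0'$ and $\Psi$ is a $v$-stable subsystem.

\subsection{}\label{supp} Write $v=gy_E$ with $g\in W_\Psi$. Then $\ell_\Psi(v,E)$ is the length of $g$ with respect to $E$. If some $y_E$-orbit of simple reflections does not occur in $g$, then $v$ fixes the sum of the corresponding fundamental coweights of $\Psi$. This gives the following statement.

(a) If $v$ fixes no nonzero vector of $V_\Psi$, then $\ell_\Psi(v,E)\ge r(\Psi)$. Equality holds only if $v$ is a Coxeter element with respect to $E$.

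We also need the following standard fact.

(b) If $v$ is Coxeter on $\Psi$, then $v$ fixes no nonzero vector of $V_\Psi$.

Indeed, let $g=s_{\a_1}\cdots s_{\a_r}$, with one simple root from each orbit, and suppose that $vp=p$. Then $p-y_Ep=(g-1)y_Ep$ lies in the span of the $\a_i^\vee$. But the coordinates of $p-y_Ep$ in the basis of simple coroots add up to zero over each orbit. Hence $p=y_Ep=gp$. So all the $\a_i$, and then all the simple roots, vanish at $p$.

\subsection{} The next lemma is classical; see \cite{Ko} and \cite[\S7]{Sp}. We give a proof in the form that we need.

\begin{lem}\label{angle}
Suppose that $\Psi$ consists of one factor. Every nonzero angle of $v$ on $V_\Psi$ is at least $2\pi/h(\Psi)$. If this value occurs, then $v$ is Coxeter on $\Psi$. Conversely, if $v$ is Coxeter on $\Psi$, then $\th(\a)=2\pi/h(\Psi)$ for all $\a\in\Psi$.
\end{lem}

\begin{proof}
Let $\th>0$ be such that $U=V^\th\cap V_\Psi\ne0$. Let $\Psi_0$ be the set of roots of $\Psi$ that vanish on $U$. Choose a point $q\in U$ at which no other root of $\Psi$ vanishes, and a chamber $E$ of $\Psi$ with $q\in\bar E$. Let $y\in W_{\Psi_0}v$ stabilize the chamber of $\Psi_0$ that contains $E$. Then $y=v$ on $U$.

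We apply \eqref{avg} to $y$ and a point $u\in E$. The roots of $\Psi_0$ contribute nothing. For $\a\in\Psi-\Psi_0$, the sign of $\<y^iu,\a\>$ is that of $\<v^iq,\a\>$. By \S\ref{sin} (a),
$$\ell_\Psi(y,E)=\frac{\th}{2\pi}\,|\Psi-\Psi_0|.$$

Suppose that some orbit of simple reflections does not occur in $y$. Let $\omega$ be the sum of the corresponding fundamental coweights. It is fixed by $y$, so it is orthogonal to $U$. However, $q$ and $\omega$ are dominant, $q\neq0$, and $\omega$ has a nonzero part in every irreducible component of $\Psi$. Two nonzero dominant vectors for an irreducible root system have positive inner product. This is a contradiction.

So every orbit occurs in $y$, and $\th\,|\Psi-\Psi_0|\ge2\pi r(\Psi)$. Thus $\th\ge2\pi/h(\Psi)$. If equality holds, then $\Psi_0=\emptyset$, $y=v$ and $\ell_\Psi(v,E)=r(\Psi)$. Hence $v$ is a Coxeter element.

Conversely, let $v$ be Coxeter on $\Psi$. By \S\ref{supp} (b) and the first part, $\th(\a)\ge2\pi/h(\Psi)$ for all $\a\in\Psi$. By Proposition \ref{fin}, $\sum_{\a\in\Psi}\th(\a)\le2\pi r(\Psi)$. So all these inequalities are equalities.
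\end{proof}

\begin{lem}\label{sub}
Suppose that $\Psi$ consists of one factor, and let $\Psi'\subset\Psi$ be a $v$-stable subsystem.

(1) $r(\Psi')\le r(\Psi)$.

(2) Every factor $\Psi''$ of $\Psi'$ has $h(\Psi'')\le h(\Psi)$. Hence $|\Psi'|\le h(\Psi)\,r(\Psi')$.

(3) If $v$ is Coxeter on $\Psi$, then $|\Psi'|=h(\Psi)\,r(\Psi')$.
\end{lem}

\begin{proof}
(1) Let $y\in W_{\Psi'}v$ stabilize a chamber of $\Psi'$. Its fixed space $F$ in $V_\Psi$ has dimension at least $r(\Psi')$. Take a point $q\in F$ that lies on a hyperplane of $\Psi$ only if $F$ does, and a chamber $E$ of $\Psi$ with $q\in\bar E$. Write $y=gy_E$. Then $g^{-1}q=y_Eq\in\bar E$, so $g$ fixes $q$. Hence $g$ is a product of reflections that fix $F$ pointwise. So $y_E$ fixes $F$ pointwise, and $\dim F\le r(\Psi)$.

(2) Choose $c\in W_{\Psi''}v$ that is Coxeter on $\Psi''$. By Lemma \ref{angle} for $\Psi''$, the element $c$ has the angle $2\pi/h(\Psi'')$ on $V_{\Psi''}\subset V_\Psi$. Now apply Lemma \ref{angle} to $c$ and $\Psi$.

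(3) By Lemma \ref{angle} and Proposition \ref{fin}, the minimum of $\ell_{\Psi'}(v,\cdot)$ is $|\Psi'|/h(\Psi)$. By \S\ref{supp} (a) and (b), this minimum is at least $r(\Psi')$. Combine this with (2).
\end{proof}

\section{Proof of the main theorems}

\subsection{} We prove Theorem \ref{A}. The inequality is Proposition \ref{aff} (1) for $A=\Delta$. Every element of $\co$ has the form $w_A$. By \S\ref{N} and Proposition \ref{aff},
$$\ell(w_A)\ge\frac12\sum_{\a\in\Phi}m(\a)=\<\bar\nu,2\rho\>+\frac1{2\pi}\sum_{\a\in\Phi_w}\th(\a),$$
and equality holds for $A=A(x,D)$ when $v_D\in C_{\min}$. So the right side is $\ell(\co)$. It also follows that $w_A\in\co_{\min}$ if and only if $N(\a,A)=n\,m(\a)$ for all $\a$. Taking $A=\Delta$ gives the criterion. The formula for $\ell(C)$ is Proposition \ref{fin} for $\Psi=\Phi$.

\subsection{} We have just seen that the restrictions in Theorem \ref{B} (1), and hence their cyclic shifts, lie in $\co_{\min}$. For the converse we use three known results.

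(a) For every alcove $A$ there is an alcove $A'$ such that $w_A\to w_{A'}$ and $\bar A'$ contains a regular point $x$ of $V_w$ \cite[Proposition 2.5]{HN2}.

(b) In this situation write $A'=g\Delta$, and let $W_K$ be the stabilizer of $g^{-1}x$ in $W_a$. Then $w_{A'}\in W_Ky$ for an element $y$ that is of minimal length in $W_Ky$ and permutes the simple reflections of $W_K$ \cite[Proposition 2.8]{HN2}.

(c) In a finite Coxeter group, consider a twisted conjugacy class whose elements fix no nonzero vector of the reflection representation. Any two of its minimal length elements are cyclic shifts of each other \cite{GP2}, \cite{He}, \cite{HN1}.

Let $w_A\in\co_{\min}$, and take $A'$, $x$, $K$ and $y$ as above. Then $w_A\approx w_{A'}$. The closures of $A'$ and $A''=A(x,D)$ both contain $x$, so $w_{A'}$ and $w_{A''}$ are conjugate under $W_K$. We have $\ell(uy)=\ell(u)+\ell(y)$ for $u\in W_K$. Thus $w_{A'}$ and $w_{A''}$ correspond to minimal length elements of one $y$-twisted conjugacy class of $W_K$. This class satisfies the hypothesis of (c), since $\Phi_w\subset\Phi_v$ implies $V^v\cap V_{\Phi_w}=0$. Hence $w_{A'}\approx w_{A''}$. Part (1) is proved.

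\subsection{}\label{ell} Now let $C$ be elliptic and take $w\in\co_{\min}$. Then $\nu=0$ and $V_w$ is a single point $x$. We claim that $x\in\bar\Delta$.

Let $p\in\Delta$. By \eqref{orb}, $x$ is the average of the points $w^ip$. If $\a\notin\Phi_w$, then $N(\a,\Delta)=0$. So all the $\<w^ip,\a\>$, and hence also $\<x,\a\>$, lie between the same two consecutive integers.

If $\a\in\Phi_w$ and $\<x,\a\>=k$, then $N(\a,\Delta)=Z(\a,p-x)>0$. So $\lfloor\<w^ip,\a\>\rfloor$ changes only when $\<w^ip,\a\>-k$ changes sign, and then by exactly $1$. Hence it takes only the values $k-1$ and $k$. In both cases $\lfloor\<p,\a\>\rfloor\le\<x,\a\>\le\lfloor\<p,\a\>\rfloor+1$, and the claim follows.

Each $W_a$-orbit meets $\bar\Delta$ in one point. Therefore $x$ is the same for all $w\in\co_{\min}$, and $\t x=x$. Let $W_J$ be the stabilizer of $x$ in $W_a$. Then $J$ is proper and $\t$-stable, and $\co_{\min}\subset W_J\t$.

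Suppose that $w\in W_K\t$ for a proper $\t$-stable subset $K$. Then $w$ fixes the barycenter of the face of $\bar\Delta$ of type $K$. This barycenter must be $x$, so $K=J$. This shows that $J$ is maximal and unique. Finally, an element of $W_a$ that conjugates one element of $\co\cap W_J\t$ to another fixes $x$, and so lies in $W_J$. Theorem \ref{B} is proved.

\subsection{} We prove Theorem \ref{C}. The element $v$ fixes no nonzero vector of $V_{\Phi_v}$. So the statements on $c_j$ follow from Lemma \ref{angle}, and $d_j\ge0$ by Lemma \ref{sub} (1).

By Theorem \ref{A} and Proposition \ref{fin}, $\ell(\co)-\<\bar\nu,2\rho\>$ is the minimum of $\ell_{\Phi_w}(v,\cdot)$. By \S\ref{supp} (a), this is at least $r(\Phi_w)$, which is the lower bound.

Put $\Psi_j'=\Psi_j\cap\Phi_w$. By Theorem \ref{A},
$$\ell(C)+\<\bar\nu,2\rho\>-\ell(\co)=\sum_je_j,\qquad e_j=\frac1{2\pi}\sum_{\a\in\Psi_j-\Psi_j'}\th(\a).$$
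By the definition of $c_j$ and Lemma \ref{sub} (2),
$$e_j\ge c_j\,\frac{|\Psi_j|-|\Psi_j'|}{h(\Psi_j)}\ge c_jd_j\ge d_j.$$
This gives the two upper bounds.

It remains to decide when $e_j=d_j$. If $\Psi_j'=\Psi_j$, both are zero. If $v$ is Coxeter on $\Psi_j$, then $e_j=(|\Psi_j|-|\Psi_j'|)/h(\Psi_j)=d_j$ by Lemma \ref{angle} and Lemma \ref{sub} (3). In the remaining case $c_j>1$ and $|\Psi_j|>|\Psi_j'|$, so $e_j>(|\Psi_j|-|\Psi_j'|)/h(\Psi_j)\ge d_j$. The theorem is proved.

\subsection{} We prove Corollary \ref{D}. In (1), $C$ is elliptic by \S\ref{supp} (b). For $w\in\co_{\min}$ we have $\Phi_w=\Phi(J)$ and $r(\Phi_w)=|J/\t|$. Since $\ell(C)=r(\Phi)$, Theorem \ref{C} gives $\ell(w)=|J/\t|$. By \S\ref{ell}, every $\t$-orbit of $J$ occurs in $w$. So $w$ is a Coxeter element of $W_J\t$. All Coxeter elements of $W_J\t$ are conjugate under $W_J$ \cite[\S7]{Sp}, and (1) follows.

In (2), let $w$ be a Coxeter element of $W_K\t$. The inequality is Lemma \ref{sub} (2) for $\Phi(K)\subset\Phi$. If $K$ occurs in (1), then equality holds by Lemma \ref{sub} (3).

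Conversely, suppose that equality holds and $K\ne\emptyset$. Then every factor of $\Phi(K)$ has Coxeter number $h$. By Lemma \ref{angle}, $\eta(w)$ has the angle $2\pi/h$, and so it is Coxeter on $\Phi$. Thus the class of $w$ is as in (1). Its subset $J$ is $K$, because $w$ fixes the barycenter of the face of type $K$. If $K=\emptyset$, then $K$ is the only proper $\t$-stable subset. It occurs in (1) because $\eta(W_a\t)=W_0\d$.

\section{Examples and other Coxeter groups}

\subsection{} The constants $c_j$ in Theorem \ref{C} cannot be increased in general. Let $\Phi$ be of type $B_N$, where $N=ak\ge2$ and $k$ is odd. Let $v$ be a product of $k$ negative cycles of length $a$. Put $x=(\frac12,\dots,\frac12)$ and $w=t^{x-vx}v$. Then $\th(\a)=\pi/a$ for all roots. The subsystem $\Phi_w$ is of type $D_N$, and $r(\Phi_w)=N-1$. Hence
$$\ell(C)=Nk,\qquad\ell(\co)=(N-1)k,\qquad d_1=1,\qquad c_1=k,$$
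so that $\ell(\co)=\ell(C)-c_1d_1$.

We do not claim that the bound is attained for every pair $(C,\t)$. For example, let $v=-1$ in type $B_2$ and $\t\ne1$. Then $\ell(\co)=1$, while the bound is $2$.

\subsection{} In the Coxeter case, $\co_{\min}$ is described without cyclic shifts. One might therefore expect that, for elliptic $C$, every element of $\co_{\min}$ is itself a restriction of some element of $C_{\min}$. This is false.

Let $\Phi$ be of type $E_8$ and let $J\subset\tS$ be of type $A_8$. Let $w$ be the product of the simple reflections of $W_J$, taken in order along the diagram. It is elliptic, and it has minimal length by \S\ref{ell}. We realize $V$ as $\{p\in\RR^9;\ p_0+\dots+p_8=0\}$, with roots $p_i-p_j$ and $\pm(p_i+p_j+p_k)$ for distinct indices. We can arrange that $v$ shifts the coordinates cyclically, and that $\Delta$ determines the chamber $E=\{p_0<\dots<p_8\}$ of $\Phi_w$. If $w$ were a restriction of an element of $C_{\min}$, then $E$ would contain a minimal chamber of $\Phi$. Take a point $p$ in that chamber.

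Let $\a=p_0+p_3+p_7$. We have $\th(\a)=2\pi/9$, because $1+\zeta^3+\zeta^7\ne0$ for $\zeta=e^{2\pi\sqrt{-1}/9}$. By Proposition \ref{fin}, the cyclic sequence $f_i=p_i+p_{i+3}+p_{i+7}$, for $i\in\ZZ/9\ZZ$, has exactly two sign changes. On the other hand, the inequalities defining $E$ give
\begin{gather*}
f_2<p_0+p_3+p_6<0,\qquad \min(f_5,f_8)>p_2+p_5+p_8>0,\qquad f_1>f_6,\\
f_0+f_6=2p_0+(p_3+p_4)+(p_6+p_7)<\tfrac23(p_0+\dots+p_8)=0.
\end{gather*}
If $f_6<0$, then $f_2,f_5,f_6,f_8$ alternate in sign. If $f_6>0$, then $f_0,f_1,f_2,f_5$ alternate in sign. In both cases there are at least four sign changes, which is a contradiction.

\subsection{} Finally, let $(W,S)$ be any Coxeter group with $S$ finite, and let $w\in W\rtimes\operatorname{Aut}(W,S)$. For a $w$-orbit $o$ of walls and a chamber $A$, let $\ell_o(A)$ be the number of walls in $o$ that separate $A$ and $wA$. Then $\ell(w_A)=\sum_o\ell_o(A)$.

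\begin{thm}\label{gen}
The element $w_A$ has minimal length in its $W$-conjugacy class if and only if $A$ minimizes $\ell_o$ for every $o$. In particular, suppose that $w$ has minimal length and normalizes a reflection subgroup $W_1\subset W$. Then $w$ has minimal length in its $W_1$-conjugacy class, where length counts only the walls of $W_1$.
\end{thm}

\begin{rmk*}
The last statement was known for Levi subgroups of affine Weyl groups \cite[\S3]{HN3}, and for the subgroup generated by the walls parallel to an axis of $w$ \cite{Ma2}.
\end{rmk*}

\begin{proof}
It suffices to find one chamber that minimizes all the $\ell_o$. We use the following standard facts on the Davis complex $X$; see \cite{Da} and \cite[\S2]{Ma1}. It is a CAT(0) space in which $w$ has a fixed point or an axis. Each wall bounds two convex open half-spaces. A geodesic that meets a wall in two points lies in that wall. The walls through a point $x$ generate a finite Coxeter group $W_x$. The chambers containing $x$ correspond bijectively to the components of the complement of these walls, and to the Weyl chambers of $W_x$.

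Let $\Lambda$ be a fixed point or an axis of $w$, and let $\mathcal H$ be the $w$-stable set of walls containing $\Lambda$. Choose $x\in\Lambda$ that lies on no other wall. The element $w$ permutes the components of the complement of $\mathcal H$. This action is given by an element $v$ of $W_x$ extended by a diagram automorphism, and $v$ acts orthogonally on the reflection representation of $W_x$. Let $n$ be the order of $v$.

If $o\subset\mathcal H$ is the orbit of the wall of a root $\a$, then $\ell_o=|o|\,Z(\a,u)/n$ on the component that corresponds to the Weyl chamber of $u$. By Lemma \ref{key}, one component minimizes $\ell_o$ for all $o\subset\mathcal H$. Let $A$ be the chamber in this component that contains $x$.

Now let $o$ be the orbit of a wall $H\notin\mathcal H$. Then $w^iA$ lies on the same side of $H$ as $w^ix$. By convexity, the sequence $(w^ix)_{i\in\ZZ}$ changes sides at most once, so $\ell_o(A)\le1$. Suppose that $\ell_o(A)=1$. Then the sequence of sides is not periodic, so $o$ is infinite. For any chamber $B$, only finitely many of the walls $w^{-i}H$ separate $A$ and $B$. Thus $w^iA$ and $w^iB$ lie on the same side of $H$ for all but finitely many $i$. Hence the sequence $(w^iB)$ also changes sides, and $\ell_o(B)\ge1$. So $A$ minimizes every $\ell_o$.

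The last statement follows because the walls of $W_1$ form a union of $w$-orbits.
\end{proof}

\end{document}
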